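# Factorization of the transfer matrices for open $gl(n)$ spin chains with non-diagonal boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double-row transfer matrix of the open rational $gl(n)$ spin chain with a Verma module as auxiliary space is shown to be a product of $n$ commuting operators, each depending on one spectral parameter. The rank is arbitrary, the two boundary matrices do not commute, and each site carries a finite-dimensional irreducible module or a generic Verma module. The factors are independent solutions of the homogeneous Baxter equation of order $n$. They are power series in the boundary parameters. For finite-dimensional sites they converge, and they are polynomial combinations of finitely many functions that do not depend on the length of the chain.

## 1. Introduction

Baxter $Q$-operators can be obtained as the factors of a transfer matrix with infinite-dimensional auxiliary space. Derkachov and Manashov [1] proved such a factorization for homogeneous noncompact $sl(2)$ chains, closed or with free ends. They left aside algebras of higher rank and finite-dimensional sites. For closed chains both cases have since been treated by inserting a twist under the trace [2, 3].

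For open chains the operator constructions known to us have rank one. Diagonal boundaries were treated in [4, 5]. Factorization with general boundaries was obtained by Lazarescu and Pasquier for spin $1/2$ [6], and by Kotikov and Antonenko for the principal series of $SL(2,\mathbb C)$ [7]. In higher rank the eigenvalues for non-diagonal boundaries have been described by inhomogeneous functional equations [8]. Diagonal reflection operators were found in [9], where the construction of $Q$-operators is listed as an open problem.

Here we prove the factorization for open $gl(n)$ chains for every $n\ge2$. The chain may be inhomogeneous, and its sites may be compact or noncompact. The relative position of the two boundary matrices takes over the role of the twist. We obtain $n$ commuting $Q$-operators, their Baxter equation, and Wronskian formulas for the fused transfer matrices of all Young diagrams. For finite-dimensional sites we also prove convergence and analytic continuation to real angles between the boundaries.

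Several ideas come from earlier work. A two-row product between two boundary vectors was used in rank one in [6]. Our boundary vectors are defined by the $KT$-relation of Gombor and Pozsgay, whose finite-dimensional solutions were studied in [10]. The multiplicativity of double-row traces goes back to [11, 12], and it was put in Grothendieck-ring form for quantum symmetric pairs in [13]. Continuation in the highest weight underlies the asymptotic modules of [14].

Section 2 defines the model and its transfer matrix. The factorization is proved in Section 3, and the Baxter equation and Wronskian formulas in Section 4. Section 5 deals with convergence, and Section 6 with the scope of the results.

## 2. Preliminaries

Let $V=\mathbb C^n$ and $R(x)=1+P/x$, where $P$ is the permutation. A module $X$ over the Yangian of $gl(n)$ is described by an $n\times n$ matrix $L_X(z)$ of operators satisfying
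$$R_{12}(z-z')L_1(z)L_2(z')=L_2(z')L_1(z)R_{12}(z-z').\tag{2.1}$$
Tensor products correspond to matrix products. Every $gl(n)$ module gives a solution $L_{ij}(z)=z\delta_{ij}+E_{ji}$.

For $\lambda\in\mathbb C^n$ let $M_\lambda$ be the Verma module. If all $\lambda_i-\lambda_{i+1}$ are nonnegative integers, let $V_\lambda$ be its finite-dimensional quotient. We write $\lambda+x$ for $\lambda+(x,\dots,x)$; this operation shifts the spectral parameter.

A vector whose weight is the highest weight minus $\sum_i d_i\alpha_i$, with $\alpha_i$ the simple roots, has *depth* $\sum_i d_i$. The entry $L_{ij}$ changes the depth by $j-i$. *Generic* means outside a countable union of proper algebraic subsets.

We use two standard facts [15, 16].

**(A)** The module $V_{\lambda+x}\otimes V_\mu$ is irreducible for all but finitely many $x$, and it is then isomorphic to the product in the opposite order. In such a module the vectors of positive depth are spanned by the images of the coefficients of $L_{ij}(z)$, $i<j$. No nonzero vector of positive depth is killed by all $L_{ij}(z)$, $i>j$.

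**(B)** Let $V(x)$ be $V$ with $L(z)=R(z+x)$. For a partition $\nu$ with $m$ boxes and at most $n$ rows, let $X_\nu(x)$ be $V_{\nu+x}$ with the matrix $L(z)/(z+x)$. It is a submodule of $V(x+c_1)\otimes\dots\otimes V(x+c_m)$, where the $c_a$ are the contents (column minus row) of the boxes in a suitable order. The Grothendieck ring of finite-dimensional modules is commutative, and in it
$$[X_\nu(x)]=\det_{a,b\le\nu_1}\big[X_{(1^{\nu^t_a-a+b})}(x+b-1)\big]=\det_{a,b\le n}\big[X_{(\nu_a-a+b)}(x-b+1)\big].\tag{2.2}$$
Here $\nu^t$ is the transposed partition. Rows or columns of negative length, and columns longer than $n$, give zero.

The quantum space of the chain is $W=W_1\otimes\dots\otimes W_N$. Each $W_l$ is either $V_{\mu_l}$, or $M_{\mu_l}$ with generic $\mu_l$. The inhomogeneities are contained in the weights $\mu_l$. Put
$$U(x)=L_{W_1}(-x)^{-1}\cdots L_{W_N}(-x)^{-1},\qquad \hat U(x)=U(-x)^{-1}.$$
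Both matrices satisfy (2.1). Sklyanin's transfer matrix [11] is
$$t(x)=\operatorname{tr}K^+(x)\,U(x)\,K^-(x)\,\hat U(x).\tag{2.3}$$

Let $p=\lfloor n/2\rfloor$, $\varepsilon=n-2p$, $i'=n+1-i$ and $J_{ij}=\delta_{i'j}$. We take the following solutions of the reflection equation and its dual:
$$K^-(x)=\xi+x\,gJ,\qquad K^+(x)=\big(x+\tfrac n2\big)J-\eta-\tfrac\varepsilon2 .\tag{2.4}$$
Here $\xi,\eta$ are arbitrary, $g=\operatorname{diag}(g_1,\dots,g_n)$, $g_ig_{i'}=1$, and $g_{p+1}=1$ for odd $n$.

A generic pair of involutions of trace $\varepsilon$ takes the form $(gJ,J)$ in an eigenbasis of their product. In particular, for $n=2$ this is the generic pair of boundary fields. If moreover $\mu_{l,1}+\mu_{l,2}=1$, then $L_{W_l}(-x)^{-1}\propto L_{W_l}(x)$, and (2.3) is the open chain of [1] with these fields added.

Our expansion parameters are
$$y_i=g_{i+1}/g_i\quad(i<p),\qquad y_p=1/g_p .$$
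Every ratio $g_j/g_i$ with $i<j$ is a nonconstant monomial in $y$. We set $\Delta=\prod_{i<j}(1-g_j/g_i)$.

The two rows of the general transfer matrix carry the module
$$H_\lambda=M_\lambda\otimes M_{\lambda^*},\qquad \lambda^*_j=-\lambda_{j'} .$$
We write its matrix as $\mathbb L(z)=z^2+zZ+Y$, and use the spectral parameters $u_j=\lambda_j-j$.

The operator $\mathcal R_{W_lX}$ on $W_l\otimes X$ is defined by
$$L_{W_l}(z)L_X(z)\,\mathcal R_{W_lX}=\mathcal R_{W_lX}\,L_X(z)L_{W_l}(z),\tag{2.5}$$
and it is normalized to fix the product of the highest vectors. Put $\mathcal R_l=\mathcal R_{W_lM_\lambda}\mathcal R_{W_lM_{\lambda^*}}$.

The boundary states are a formal sum $|\xi\rangle$ of weight vectors of $H_\lambda$ and a functional $\langle\eta|$ on $H_\lambda$. They have depth-zero components equal to $1$ and satisfy
$$(\xi+zJ)\,\mathbb L(z)|\xi\rangle=\mathbb L(-z)|\xi\rangle\,(\xi+zJ),\qquad (\eta+zJ)\,\langle\eta|\mathbb L(z)=\langle\eta|\mathbb L(-z)\,(\eta+zJ).\tag{2.6}$$
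Comparing powers of $z$, this says that they are annihilated by
$$Z_{ij}+Z_{i'j'},\qquad Y_{ij}-Y_{i'j'}+2\zeta Z_{i'j},\tag{2.7}$$
with $\zeta=\xi$ and $\zeta=\eta$ respectively. The relations for $Z_{ii}$ show that only weights with $d_i=d_{n-i}$ occur in $|\xi\rangle$.

Let $D_i$ be the operator with eigenvalue $d_i$, and let $y^D=y_1^{D_1}\cdots y_p^{D_p}$. The transfer matrix with Verma auxiliary space is
$$\mathbf T(u_1,\dots,u_n)=\langle\eta|\,\mathcal R_1\cdots\mathcal R_N\,y^D\,|\xi\rangle .\tag{2.8}$$
It is a power series in $y$. Each coefficient is an operator on $W$ that raises the depth by a bounded amount, so matrix elements of products are finite sums.

We show below that the ingredients of (2.8) exist, are unique, and are rational in the weights. We also show that (2.8) becomes the usual double-row trace when the auxiliary space is finite-dimensional.

## 3. Factorization

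Fix a generic point $v\in\mathbb C^n$ and define
$$Q_j(s)=\mathbf T(v_1,\dots,v_{j-1},s,v_{j+1},\dots,v_n).$$
The main result is the following.

*The operators $\mathbf T(u)$ commute with each other and with $t(x)$. The operator $\mathbf T(v)$ is invertible, and*
$$\boxed{\ \mathbf T(u_1,\dots,u_n)=\mathbf T(v)^{1-n}\,Q_1(u_1)\,Q_2(u_2)\cdots Q_n(u_n).\ }\tag{3.1}$$

The constant $\mathbf T(v)^{1-n}$ can be absorbed in any one factor.

The proof has four steps. We establish determinant identities for the fused transfer matrices, rewrite these matrices in the form (2.8), continue in the highest weight, and solve the resulting recurrence. Until the end of the section all sites are finite-dimensional.

### Step 1. Determinant identities

For $\mathbf x=(x_1,\dots,x_m)$ let $V(\mathbf x)=V(x_1)\otimes\dots\otimes V(x_m)$. Put $U(\mathbf x)=U_1(x_1)\cdots U_m(x_m)$, and define $\hat U(\mathbf x)$ in the same way. The fused boundary matrices [12] are defined for a concatenation of two lists by
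$$K^-(\mathbf x,\bar{\mathbf x})=K^-(\mathbf x)\,\mathbf R\,K^-(\bar{\mathbf x}),\qquad K^+(\mathbf x,\bar{\mathbf x})=K^+(\bar{\mathbf x})\,\tilde{\mathbf R}\,K^+(\mathbf x).\tag{3.2}$$
Here $\mathbf R=\prod_{a,b}R_{a\bar b}(x_a+\bar x_b)$, with both indices increasing from left to right. The matrix $\tilde{\mathbf R}$ is the product of the $R_{a\bar b}(-x_a-\bar x_b-n)$ in the opposite order.

Relation (2.1) gives
$$U(\bar{\mathbf x})\,\mathbf R\,\hat U(\mathbf x)=\hat U(\mathbf x)\,\mathbf R\,U(\bar{\mathbf x}).\tag{3.3}$$
Hence $B(\mathbf x)=U(\mathbf x)K^-(\mathbf x)\hat U(\mathbf x)$ obeys the same rule (3.2) as $K^-$.

Let $\sigma_a$ interchange $x_a$ and $x_{a+1}$, and consider the exchange relations
$$\big((x_a-x_{a+1})P_{a,a+1}+1\big)F(\mathbf x)=F(\sigma_a\mathbf x)\big((x_a-x_{a+1})P_{a,a+1}+1\big).\tag{3.4}$$
By (2.1) and the Yang–Baxter equation they hold for $U$, $\hat U$ and $L_{V(\mathbf x)}(z)$, and for $\mathbf R$ and $\tilde{\mathbf R}$ in each group of variables. For $K^\pm$ with $m=2$ they are the two reflection equations. For larger $m$ they follow by splitting off the pair $(x_a,x_{a+1})$ with (3.2).

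*Every polynomial solution $F$ of (3.4) is the action on $V(\mathbf x)$ of an element of the Yangian that does not depend on $\mathbf x$.* This is the surjectivity theorem of [17], and we recall its short proof.

By (3.4), the part of $F$ of top degree in $\mathbf x$ is an $S_m$-invariant element of $(\operatorname{End}V[x])^{\otimes m}$. The symmetric tensors of an associative algebra are generated by the sums of one-site operators, in this case by $\sum_a(-x_a)^re_{ji}^{(a)}$. This sum is the top-degree part of the coefficient of $z^{-r-1}$ in $L_{V(\mathbf x)}(z)_{ij}$. Subtracting a polynomial in these coefficients therefore lowers the degree of $F$, and induction finishes the proof.

The statement applies to all the matrices above after multiplication by a symmetric common denominator. We take all $x_a\in x+\mathbb Z$ with $x$ generic, so that this denominator does not vanish. The matrices then preserve every submodule $X\subset V(\mathbf x)$. Moreover,
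$$\tau(X)=\operatorname{tr}_XK^+(\mathbf x)B(\mathbf x)$$
is the trace of one fixed element of the Yangian, with coefficients in $\operatorname{End}W$, for all orderings of $\mathbf x$. So $\tau$ respects every linear relation among the classes of such submodules.

Next we check multiplicativity. Let $X\subset V(\mathbf x)$ and $\bar X\subset V(\bar{\mathbf x})$. Write $\mathbf R=\sum r_i\otimes \bar r_i$ and $\tilde{\mathbf R}=\sum q_k\otimes\bar q_k$, with factors that preserve $X$ and $\bar X$ respectively.

The partial transposes of $R(x)$ and $R(-x-n)$ are mutually inverse. The same is then true of $\mathbf R$ and $\tilde{\mathbf R}$, which means $\sum r_iq_k\otimes\bar q_k\bar r_i=1$. By cyclicity of the trace,
$$\operatorname{tr}_{X\otimes\bar X}\big(K^+(\mathbf x,\bar{\mathbf x})\,A\,\mathbf R\,\bar A\big)=\operatorname{tr}_X\big(K^+(\mathbf x)A\big)\,\operatorname{tr}_{\bar X}\big(K^+(\bar{\mathbf x})\bar A\big)\tag{3.5}$$
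for all $A\in\operatorname{End}X$ and $\bar A\in\operatorname{End}\bar X$. Taking $A=B(\mathbf x)$ and $\bar A=B(\bar{\mathbf x})$ gives $\tau(X\otimes\bar X)=\tau(X)\tau(\bar X)$.

Put
$$t_\nu(x)=\tau(X_\nu(x)),\qquad t_k=t_{(1^k)},\qquad h(\alpha,\beta)=t_{(\beta-\alpha+1)}(\alpha).$$
In particular $t_0=1$ and $t_1=t$. By (B) these operators commute when their arguments differ by integers, and by rationality they commute for all arguments. All nonzero terms of (2.2) involve the same list $\mathbf x$ up to order. Therefore
$$t_\nu(x)=\det_{a,b\le\nu_1}t_{\nu^t_a-a+b}(x+b-1)=\det_{a,b\le n}h(x-b+1,\,x+\nu_a-a).\tag{3.6}$$
For a one-row partition, expanding the first determinant along its last column gives
$$\sum_{k=0}^n(-1)^k\,t_k(\beta)\,h(\alpha,\beta-k)=0,\qquad \beta-\alpha\in\mathbb Z_{\ge0}.\tag{3.7}$$

### Step 2. Traces as matrix elements between boundary states

The rule $A\mapsto L_X(z)AL_X(-z)$ makes $\operatorname{End}X$ a Yangian module. For $X=X_\nu(x)$ this module is $V_\lambda\otimes V_{\lambda^*}$ with $\lambda=\nu+x$. The identification holds up to a scalar factor even in $z$, which does not affect (2.6).

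We claim that the vector $K^-(\mathbf x)|_{g=1}$ and the functional $\operatorname{tr}(K^+(\mathbf x)\,\cdot\,)$ satisfy (2.6). For $m=1$ the first claim is the reflection equation.

For the second claim, still with $m=1$, label the matrix space of $\mathbb L$ by $0$ and the space $V(x)$ by $1$. Under the trace pairing, $\langle\eta|\mathbb L(z)$ is represented up to an even factor by
$$(x^2-z^2)K_1^+(x)+\big(x+\tfrac n2\big)\big[(x-z)J_1+(x+z)J_0-2\eta\big]P_{01}.$$
So (2.6) reduces to
$$(\eta+zJ_0)\big[(x-z)J_1+(x+z)J_0-2\eta\big]=\big[(x+z)J_1+(x-z)J_0-2\eta\big](\eta+zJ_1),$$
which follows from $J^2=1$.

Tensor products of solutions of (2.6) are again solutions. The map $A\otimes\bar A\mapsto A\mathbf R\bar A$ is bijective, because the partial transpose of $\mathbf R$ is invertible. It is a Yangian intertwiner, by (3.3) for a single vector site. Equations (3.2) and (3.5) now prove both claims on $V(\mathbf x)$ by induction on $m$. They restrict to $X$, since all the operators involved preserve $X$.

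As $x\to\infty$ at $g=1$, both $x^{-m}K^\pm(\mathbf x)$ tend to $J^{\otimes m}$. This operator exchanges the highest and lowest weight spaces of $V_\nu$. Hence the depth-zero components of the two states are nonzero for generic $x$.

Restoring $g$ conjugates $K^-(\mathbf x)$ by $g^{1/2}$. This multiplies its component with labels $d_i=d_{n-i}$, where $d_0=0$, by
$$\prod_{i\le p}g_i^{\nu_i-\nu_{i'}-d_i+d_{i-1}}=g^\nu y_1^{d_1}\cdots y_p^{d_p},\qquad g^\nu=\prod_i g_i^{\nu_i}.$$

For a single site, (2.1) gives
$$L_W(z)L_X(z)\,U=U\,L_X(z)L_W(z),\qquad L_W(z)\,\hat U\,L_X(-z)=L_X(-z)\,\hat U\,L_W(z).$$
Thus left multiplication by $U$ and right multiplication by $\hat U$ satisfy (2.5) for $V_\lambda$ and $V_{\lambda^*}$ respectively. By (A) and Schur's lemma they are proportional to the two factors of $\mathcal R_l$. Altogether,
$$t_\nu(x)=g^\nu c_\nu(x)\,\mathbf T^{\rm fin}_{\nu+x}.\tag{3.8}$$
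Here $\mathbf T^{\rm fin}_\lambda$ is (2.8) with $V_\lambda\otimes V_{\lambda^*}$ in place of $H_\lambda$. The scalar $c_\nu(x)$ does not depend on $y$. It is the eigenvalue of $g^{-\nu}t_\nu(x)|_{y=0}$ on the highest vector of $W$.

The definitions also give
$$x^{-2m}t_\nu(x)\to(-1)^{mN}\operatorname{tr}_{V_\nu}g\qquad(x\to\infty).\tag{3.9}$$

Let $\varphi_k=c_{(1^k)}$ and $f_j(s)=\varphi_j(s+j-1)/\varphi_{j-1}(s+j-1)$. These are rational functions, and $f_j(s)\sim(-1)^Ns^2$ at infinity.

In the first determinant (3.6), every non-diagonal term has highest weight strictly below $\nu$, so it does not contribute to $c_\nu$. Hence $c_\nu(x)=\prod_b\varphi_{\nu_b^t}(x+b-1)$, which is the product of $f_j(x+b-j)$ over the boxes $(j,b)$ of $\nu$.

Choose $G_j(s)$, equal to $g_j^s$ times a ratio of Gamma functions and a sign factor, such that
$$G_j(s)=g_jf_j(s)\,G_j(s-1).$$
Only ratios of $G_j$ at arguments differing by integers will matter. Then (3.8) reads
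$$t_\nu(x)=\prod_{j=1}^n\frac{G_j(u_j)}{G_j(x-j)}\ \mathbf T^{\rm fin}_{\nu+x},\qquad u_j=x+\nu_j-j.\tag{3.10}$$

### Step 3. Continuation in the highest weight

In a Poincaré–Birkhoff–Witt basis, $gl(n)$ acts on $M_\lambda$ by matrices polynomial in $\lambda$. The modules $V_\lambda$ and $M_\lambda$ coincide up to depth $d$ if all $\lambda_i-\lambda_{i+1}\ge d$.

Call $\lambda=\nu+x$ *large* if $x$ is generic and if $\nu_n$ and all $\nu_i-\nu_{i+1}$ exceed a bound adapted to the depth under consideration. Large weights are Zariski dense in $\mathbb C^n$.

Apply (A) at one large weight. At each positive depth in the range considered, the images of $Z_{ij},Y_{ij}$ with $i<j$ span. The operators $Z_{ij},Y_{ij}$ with $i>j$ have no common kernel there. These properties say that certain minors, polynomial in $\lambda$, are nonzero. They therefore hold in $H_\lambda$ for generic $\lambda$.

For $i<j$, relations (2.7) give
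$$\langle\eta|Z_{ij}=-\langle\eta|Z_{i'j'},\qquad \langle\eta|Y_{ij}=\langle\eta|(Y_{i'j'}-2\eta Z_{i'j})=\langle\eta|(Y_{i'j'}+2\eta Z_{ij'}).$$
One of $Z_{i'j}$ and $Z_{ij'}$ does not raise the depth. So these equations determine $\langle\eta|$ recursively, with components rational in $\lambda$.

For $|\xi\rangle$ use the same relations with $i>j$, choosing the $Z$ that does not lower the depth. They express the images of the depth-$d$ component under $Z_{ij}$ and $Y_{ij}$ through components of smaller depth, and so determine that component. Likewise, by (A), the entries $i<j$ of (2.5) determine $\mathcal R_{W_lX}$ recursively and rationally.

At large weights where the chosen minors do not vanish, these rational functions coincide with the finite-dimensional solutions. Each component of (2.5) and (2.6) thus holds on a Zariski dense set, and hence identically. This proves that (2.8) is well defined.

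It also proves the following comparison. *To any prescribed order in $y$, the series $\mathbf T(u)$ equals $\mathbf T^{\rm fin}_\lambda$ for all large $\lambda$ outside a proper algebraic subset.* We draw three consequences.

First, the $\mathbf T(u)$ commute with each other and with all $t_\nu(x)$.

Second, (3.7) applied to row $j$ of the second determinant (3.6) gives $\sum_k(-1)^kt_k(u_j)\,t_{\nu-ke_j}(x)=0$ for large weights. Here $e_j$ is the $j$th unit vector. By (3.10) and density,
$$\sum_{k=0}^n(-1)^k\,\frac{G_j(u_j-k)}{G_j(u_j)}\,t_k(u_j)\,\mathbf T(u-ke_j)=0 .\tag{3.11}$$

Third, for generic $\kappa\in\mathbb C^n$ we have, coefficient by coefficient,
$$\mathbf T(\kappa+x)\to\Delta^{-1}\qquad(x\to\infty).\tag{3.12}$$
Indeed, (3.8) and (3.9) give $\mathbf T^{\rm fin}_{\nu+x}\to g^{-\nu}\operatorname{tr}_{V_\nu}g$, and for large weights this agrees with $\Delta^{-1}$ to the prescribed order. So each coefficient of $\mathbf T(\kappa+x)-\Delta^{-1}$ has negative degree in $x$ for a Zariski dense set of $\kappa$, and hence for generic $\kappa$. In particular $\mathbf T(v)$ is invertible.

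### Step 4. Solution of the recurrence

By (3.8), $t_k=g_1\cdots g_k\,\bar t_k$ with $\bar t_k$ polynomial in $y$. By (3.9), $\bar t_k|_{y=0}$ is invertible as a rational matrix function.

The $k$th term of (3.11) carries the monomial $g_1\cdots g_k\,g_j^{-k}$. This monomial has the same value for $k=j-1$ and $k=j$. After division by that value, the other terms carry
$$\prod_{i=j+1}^k\frac{g_i}{g_j}\quad(k>j),\qquad\prod_{i=k+1}^{j-1}\frac{g_j}{g_i}\quad(k<j-1),$$
and these vanish at $y=0$. So at $y=0$, equation (3.11) is a first-order difference equation in $u_j$ with invertible coefficients.

One solution of this first-order equation is $F_0=Q_j(u_j)|_{y=0}$, which is invertible. If $F$ is another rational solution, then $F_0^{-1}F$ is rational and periodic in $u_j$, hence independent of $u_j$.

Now consider
$$S(u)=\mathbf T(u)-Q_j(u_j)\,\mathbf T(v)^{-1}\,\mathbf T(u)\big|_{u_j=v_j}.$$
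It solves (3.11) and vanishes at $u_j=v_j$. Suppose $S\neq0$, and let $F$ be a nonzero coefficient of $S$ of least total degree in $y$. Then $F$ solves the first-order equation and vanishes at $u_j=v_j$. This forces $F=0$, a contradiction.

Thus $S=0$. Using this for $j=1,\dots,n$ in turn proves (3.1).

### Verma modules at the sites

The recursion of Step 3 applies equally with $\mu_l$ as a second variable. It shows that $\mathcal R_l$ exists for $W_l=M_{\mu_l}$ and is rational in $(\lambda,\mu_l)$. Up to any given depth, it agrees with the finite-dimensional operator on a Zariski dense set of large weights.

The $t_\nu(x)$ and $\varphi_k(x)$ are defined as before and are rational in $\mu_l$. Each matrix element of each coefficient in (3.1), (3.6), (3.11) and the commutation relations is an identity between rational functions. These identities therefore extend to generic $\mu_l$.

Finally, $\mathbf T(v)|_{y=0}$ preserves the subspace of depth at most $d$. Its determinant there is a nonzero rational function, because it is nonzero for finite-dimensional sites. So $\mathbf T(v)$ is invertible, and the proof is complete.

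## 4. Baxter equation

Put $\mathcal Q_j(s)=G_j(s)Q_j(s)$. Setting $u_i=v_i$ for $i\ne j$ in (3.11) shows that *all $n$ operators satisfy the same homogeneous Baxter equation*
$$\sum_{k=0}^n(-1)^k\,t_k(s)\,\mathcal Q_j(s-k)=0,\qquad j=1,\dots,n.\tag{4.1}$$
*Their Wronskian is*
$$\mathcal W(x)=\det_{a,j\le n}\mathcal Q_j(x-a)=\mathbf T(v)^{n-1}\prod_{j=1}^nG_j(x-j),\tag{4.2}$$
*so they are independent. For every partition $\nu$ with at most $n$ rows,*
$$t_\nu(x)\,\mathcal W(x)=\det_{a,j\le n}\mathcal Q_j(x+\nu_a-a).\tag{4.3}$$

As before, it suffices to treat finite-dimensional sites. We begin with (4.3). The matrix $h(x-b+1,x-a)$, $a,b\le n$, is unitriangular. So there are operators $C_{bj}$ with $\det C=\mathcal W(x)$ such that
$$\mathcal Q_j(\beta)=\sum_{b=1}^nh(x-b+1,\beta)\,C_{bj}$$
for $\beta=x-1,\dots,x-n$. By (3.7) and (4.1) the two sides obey the same recurrence, so the equality extends to $\beta=x,x+1,\dots$. Taking $\beta=x+\nu_a-a$ and using (3.6) gives (4.3).

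For $\nu=(1^n)$ the auxiliary space is one-dimensional and $\mathbf T^{\rm fin}=1$. Equations (3.10) and (4.3) then show that $\mathcal W(x)/\prod_jG_j(x-j)$ has period one. Its coefficients are rational in $x$, so it is constant. By (3.1) it equals
$$\mathbf T(v)^{n-1}\sum_{\sigma\in S_n}\operatorname{sgn}\sigma\ \prod_j\frac{G_j(x-\sigma(j))}{G_j(x-j)}\ \mathbf T\big(x-\sigma(1),\dots,x-\sigma(n)\big).$$

Again by (3.1), each coefficient of $\mathbf T(u)$ has a denominator that is a product of monic polynomials in the separate variables $u_j$. At $u=\kappa+x$ this denominator is monic in $x$, so (3.12) holds for every $\kappa$. Letting $x\to\infty$, the sum tends to
$$\Delta^{-1}\sum_\sigma\operatorname{sgn}\sigma\prod_jg_j^{\,j-\sigma(j)}=1 .$$
This proves (4.2).

For $n=2$, formula (4.3) has the same two-term form as the corresponding relation of [1]. As an illustration of the conventions, take $n=2$ and $N=0$. Solving (2.7) at depth one gives
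$$\mathbf T(u)=1+2\xi\eta\,y\Big(\frac1{u_1+1}-\frac1{u_2+2}\Big)+O(y^2).$$
Here $t_1(s)=s(s+1)(y+y^{-1})-2\xi\eta$ and $f_1(s)=s(s+1)$. The term of order $y$ in (4.1) for $j=1$ is $2\xi\eta\big(\frac1{s+1}-\frac1s+\frac1{s(s+1)}\big)$, which vanishes as it should.

## 5. Convergence

In this section all sites are finite-dimensional. We prove the following.

*There are $r=2^p\,n!$ scalar series $\Phi_1(u,y),\dots,\Phi_r(u,y)$, depending only on $n,\xi,\eta$, such that for every chain*
$$\delta(u)\,\mathbf T(u)=\sum_{i=1}^rP_i(u,y)\,\Phi_i(u,y).\tag{5.1}$$
*Here $\delta$ is a nonzero polynomial, and the $P_i$ are matrices with entries in $\mathcal O=\mathbb C[u,y,\Delta^{-1}]$. For generic $u$ the series $\Phi_i$ and $\mathbf T(u)$ converge in the polydisc $|y_1|,\dots,|y_p|<1$. They continue analytically along every path on which $y_1\cdots y_p\,\Delta\neq0$.*

The argument adapts the classical method of radial parts for matrix coefficients [18]. For a noncommutative polynomial $w$ in the $Z_{ij}$ and $Y_{ij}$, put
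$$\Phi[w]=\langle\eta|\,w\,y^D|\xi\rangle .$$

By (B), $W_l$ is a submodule of some $V(x_1)\otimes\dots\otimes V(x_m)$. For $X=M_\lambda$ or $M_{\lambda^*}$, the product $L_{X,m}(-x_m)\cdots L_{X,1}(-x_1)$ satisfies (3.4), so it preserves $W_l$. It satisfies (2.5) by (2.1). It is therefore $\mathcal R_{W_lX}$ times a nonzero polynomial in $u$.

Hence $\mathcal R_l$ is proportional to the restriction of $\mathbb L_m(-x_m)\cdots\mathbb L_1(-x_1)$. For a suitable $\delta$, every matrix element of $\delta(u)\mathbf T(u)$ is thus of the form $\Phi[w]$.

Give $Z_{ij}$ degree $1$ and $Y_{ij}$ degree $2$. Let $\mathcal F_d$ be the $\mathcal O$-span of the $\Phi[w]$ with $\deg w\le d$. By (2.1), the commutator of two generators has lower degree than their product. So $\bigoplus_d\mathcal F_d/\mathcal F_{d-1}$ is a quotient of the commutative polynomial ring $\mathcal O[Z,Y]$. Since factors may be moved to either end of $w$, the kernel contains all multiples of the top-degree part of any operator that annihilates $\langle\eta|$ or $y^D|\xi\rangle$.

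The state $\langle\eta|$ contributes $Z_{ij}+Z_{i'j'}$ and $Y_{ij}-Y_{i'j'}$. By (2.7), the state $y^D|\xi\rangle$ is annihilated by
$$Z_{ij}+\frac{g_i}{g_j}Z_{i'j'},\qquad Y_{ij}-\frac{g_i}{g_j}Y_{i'j'}+2\xi g_iZ_{i'j},$$
and in the last term $g_iZ_{i'j}$ may be replaced by $-g_j^{-1}Z_{ij'}$.

For $i>j$, at least one of $g_i$ and $g_j^{-1}$ is polynomial in $y$. These relations can therefore be written over $\mathcal O$. Since $1-g_i/g_j$ is invertible in $\mathcal O$, the two sets of relations together put all multiples of the off-diagonal $Z_{ij}$ and $Y_{ij}$ in the kernel.

The quantum determinant of $\mathbb L(z)$ acts on $H_\lambda$ as a scalar, polynomial in $z$ and $u$. The top-degree parts of its coefficients are the coefficients of the ordinary determinant. We are left with the diagonal variables and the relations
$$Z_{i'i'}=-Z_{ii},\qquad Y_{i'i'}=Y_{ii},\qquad\prod_{i=1}^n(z^2+zZ_{ii}+Y_{ii})=z^{2n}.$$

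The first two relations leave $p$ variables of degree $1$ and $n-p$ variables of degree $2$. The product is even in $z$, so the third relation gives $n$ homogeneous equations of degrees $2,4,\dots,2n$. Their only common zero is the origin. The quotient ring is a complete intersection of dimension $2^nn!/2^{n-p}=r$.

Let $w_1,\dots,w_r$ be a monomial basis of this ring, and put $\Phi_i=\Phi[w_i]$. Induction on the degree shows that every $\Phi[w]$ lies in $\sum_i\mathcal O\,\Phi_i$. This proves (5.1).

Next, $D_k=\sum_{j\le k}(\lambda_j+\lambda^*_j-Z_{jj})$ and $y_k\partial_{y_k}\Phi[w]=\Phi[wD_k]$. The column $\Phi=(\Phi_i)$ therefore satisfies
$$y_k\,\partial_{y_k}\Phi=A_k\Phi,\qquad k=1,\dots,p,\tag{5.2}$$
with matrices $A_k$ over $\mathcal O$.

Fix a generic $u$ and a radius $\varrho<1$. Use the norm $\|\sum c_{\mathbf d}y^{\mathbf d}\|=\sum|c_{\mathbf d}|\varrho^{|\mathbf d|}$. The series $\Delta^{-1}$ has finite norm, so $C=\|\sum_kA_k\|$ is finite. Summing (5.2) over $k$, the homogeneous parts $\Phi^{(d)}$ satisfy
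$$d\,\|\Phi^{(d)}\|\le C\max_{e\le d}\|\Phi^{(e)}\| .$$
For $d>C$ this gives $\|\Phi^{(d)}\|\le\max_{e<d}\|\Phi^{(e)}\|$. The norms are thus bounded for every $\varrho<1$, and $\Phi$ converges in the unit polydisc.

The linear system (5.2) has holomorphic coefficients wherever $y_1\cdots y_p\Delta\ne0$. This gives the analytic continuation.

It follows that (3.1) and (4.1)–(4.3) hold between analytic functions, with (3.1) multiplied by $\mathbf T(v)^{n-1}$. In particular they hold for distinct $g_j$ of modulus one, where both $J$ and $gJ$ are Hermitian.

## 6. Conclusions

For every $n$, the transfer matrix (2.8) of the open $gl(n)$ chain with boundaries (2.4) is a product of $n$ commuting $Q$-operators. They form a fundamental system of solutions of the Baxter equation and determine the fused transfer matrices $t_\nu$. For finite-dimensional sites, formula (5.1) takes the place of polynomiality: the whole dependence on the chain lies in the polynomials $\delta$ and $P_i$.

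For Verma modules at the sites the identities are proved as formal power series in $y$, and convergence is not claimed. Commuting boundary matrices, including the free ends of [1], are degenerate limits of (2.4) in which the series (2.8) is not available. The determinant identities (3.6) hold for them with the same proof, but their factorization in higher rank is not settled here. Neither is it for boundary involutions whose eigenvalue multiplicities differ by more than one.

## References

1. S. E. Derkachov, A. N. Manashov, *Factorization of the transfer matrices for the quantum sl(2) spin chains and Baxter equation*, J. Phys. A 39 (2006) 4147.
2. S. E. Derkachov, A. N. Manashov, *Factorization of R-matrix and Baxter Q-operators for generic sl(N) spin chains*, arXiv:0809.2050; Lett. Math. Phys. 97 (2011) 185.
3. V. V. Bazhanov, R. Frassek, T. Łukowski, C. Meneghelli, M. Staudacher, *Baxter Q-operators and representations of Yangians*, Nucl. Phys. B 850 (2011) 148.
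4. R. Frassek, I. M. Szécsényi, *Q-operators for the open Heisenberg spin chain*, arXiv:1509.04867; arXiv:2208.02197.
5. B. Vlaar, R. Weston, *A Q-operator for open spin chains I*, arXiv:2001.10760; A. Cooper, B. Vlaar, R. Weston, *II*, arXiv:2301.03997.
6. A. Lazarescu, V. Pasquier, *Bethe Ansatz and Q-operator for the open ASEP*, arXiv:1403.6963.
7. I. Kotikov, P. Antonenko, *Baxter Q-operator and Separation of Variables for BC-type open SL(2,C) spin chain*, arXiv:2611.16105.
8. J. Cao, W.-L. Yang, K. Shi, Y. Wang, arXiv:1312.4770; J. M. Maillet, G. Niccoli, arXiv:1904.00852.
9. Z. Tsuboi, *On diagonal solutions of the reflection equation*, arXiv:1811.10407.
10. T. Gombor, B. Pozsgay, Nucl. Phys. B 967 (2021) 115390; T. Gombor, arXiv:2110.07960 and arXiv:2311.04870.
11. E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988) 2375.
12. L. Mezincescu, R. I. Nepomechie, *Fusion procedure for open chains*, J. Phys. A 25 (1992) 2533.
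13. A. Appel, B. Vlaar, *Boundary transfer matrices arising from quantum symmetric pairs*, arXiv:2410.21654.
14. D. Hernandez, M. Jimbo, Compos. Math. 148 (2012) 1593; H. Zhang, *Yangians and Baxter's relations*, Lett. Math. Phys. 110 (2020) 2113.
15. A. Molev, *Yangians and Classical Lie Algebras*, AMS, 2007.
16. V. V. Bazhanov, N. Yu. Reshetikhin, J. Phys. A 23 (1990) 1477; T. Arakawa, arXiv:math/9807144; A. Kuniba, T. Nakanishi, J. Suzuki, J. Phys. A 44 (2011) 103001.
17. J. Brundan, V. Ivanov, *Yangians and degenerate affine Schur algebras*, arXiv:2512.04253.
18. W. Casselman, D. Miličić, *Asymptotic behavior of matrix coefficients of admissible representations*, Duke Math. J. 49 (1982) 869.
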